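\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\whatU}{\widehat{U}}
\newcommand{\whatV}{\widehat{V}}
\newcommand{\im}{\textup{Im\,}}
\newcommand{\mat}[2]{\ensuremath{\left[\begin{array}{#1}#2\end{array}\right]}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that equivalence after extension, matricial coupling and Schur coupling coincide on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
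\maketitle

\begin{abstract}
Ter Horst and Ran showed that equivalence after extension, matricial coupling and Schur coupling are the same relation for operators on separable Hilbert spaces, and Timotin removed the separability assumption. We give a short, self-contained proof for Hilbert spaces of any dimension. After one of the two operators is extended by an identity, an off-diagonal corner of the coupling matrix has a polar decomposition with a unitary factor. A single row operation then makes that corner invertible, which forces the two operators to be equivalent.
\end{abstract}

\section{Introduction}

Bart and Tsekanovskii asked whether three relations between operators, which grew out of the coupling method for integral equations \cite{BGK84}, are in fact the same; see \cite{BT94,BGKR05}. This note gives an elementary proof that for Hilbert spaces they are. All operators are bounded and linear, and the scalars may be real or complex. Two operators $U$ and $V$ are {\em equivalent} if $U=EVF$ for some invertible operators $E$ and $F$.

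We begin with the three relations and an auxiliary fourth one.

\begin{definition}\label{D:rels}
Consider operators $U$ on $\cX$ and $V$ on $\cY$, where $\cX$ and $\cY$ are Banach spaces. We say that $U$ and $V$ are
\begin{itemize}
\item[(SC)] {\em Schur coupled} if, for some operator $\sbm{A&B\\C&D}$ on $\cX\oplus\cY$ whose entries $A$ and $D$ are invertible,
\[
U=A-BD^{-1}C\ands V=D-CA^{-1}B;
\]

\item[(EAE)] {\em equivalent after extension} if $U\oplus I_{\cX_0}$ is equivalent to $V\oplus I_{\cY_0}$ for some Banach spaces $\cX_0$ and $\cY_0$;

\item[(MC)] {\em matricially coupled} if there is an invertible operator $\whatU$ on $\cX\oplus\cY$, called a {\em coupling matrix} for $U$ and $V$, such that
\begin{equation}\label{MC}
\whatU=\mat{cc}{U&U_{12}\\U_{21}&U_{22}}\ands
\whatU^{-1}=\mat{cc}{V_{11}&V_{12}\\V_{21}&V};
\end{equation}

\item[(EAOE)] {\em equivalent after one-sided extension} if (EAE) holds with $\cX_0=\{0\}$ or $\cY_0=\{0\}$.
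\end{itemize}
\end{definition}

On all Banach spaces one has
\[
\mbox{(EAOE)}\ \Longrightarrow\ \mbox{(SC)}\ \Longrightarrow\ \mbox{(EAE)}\ \Longleftrightarrow\ \mbox{(MC)},
\]
by algebraic constructions found in \cite{BGK84,BT92,BT94,BGKR05}. The difficulty lies in getting from (EAE) or (MC) back to (SC), which on general Banach spaces cannot be done \cite{tHMRR19}. Our aim is a simple proof of the following theorem.

\begin{theorem}\label{T:main}
For operators $U$ on $\cX$ and $V$ on $\cY$, with $\cX$ and $\cY$ Hilbert spaces of arbitrary dimension, the conditions \textup{(SC)}, \textup{(EAE)} and \textup{(MC)} are equivalent.
\end{theorem}

The separable case is the main theorem of ter Horst and Ran \cite{tHR13}. They give one argument for operators with closed range and another for norm limits of invertible operators, and then use a theorem of Feldman and Kadison \cite{FK54} to see that no other case occurs. The general case is due to Timotin \cite{T14}, who obtained it by showing that (EAE) implies (EAOE). In terms of matricial coupling his result reads as follows.

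\begin{theorem}\label{T:onesided}
Matricially coupled Hilbert space operators are equivalent after one-sided extension.
\end{theorem}

Timotin's proof compares the spectral measures of $|U|$ and $|V|$. It uses the work of Fillmore and Williams on operator ranges \cite{FW71}, and matches bases of spectral subspaces by means of Hall's marriage theorem and a Cantor--Bernstein argument.

Thus both theorems are known, and our contribution is the proof of Theorem \ref{T:onesided} in Section \ref{S:onesided}. Instead of analysing $U$ and $V$, we work with the corner $U_{21}$ in \eqref{MC}. A one-sided extension makes its kernel and cokernel equal in dimension, so that $U_{21}=W|U_{21}|$ with $W$ unitary. Adding $WU^*$ times the first row of $\whatU$ to the second row changes this corner into
\[
U_{21}+WU^*U=W\bigl(|U_{21}|+U^*U\bigr),
\]
which is invertible, and then $U$ and $V$ are equivalent. Apart from block matrix algebra, we need only the polar decomposition, the comparability of Hilbert space dimensions, and the invertibility of uniformly positive operators.

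The ingredients have precedents. The row operation is the counterpart, for coupling matrices, of the transformation in \cite[Lemma 4.3]{tHR13}. Closest to our approach is \cite[Proposition 2.2]{tHMRRW18}, where (EAOE) is derived by comparing a kernel and a cokernel of corner operators, under the assumption that these corners have complemented kernels and closed complemented ranges. Turning one entry of a left invertible column into an invertible element by a row operation is Bass's stable range one condition. Its connection with unitary polar decomposition is familiar in operator algebras, cf.\ \cite{H79,R80}, and a version that allows one-sided inverses is studied in \cite{APP00}. Stable range conditions were applied to the equivalence of matrices extended by identity blocks in \cite{W78}. None of these results is assumed below.

Section \ref{S:known} verifies the algebraic implications that we need. Theorem \ref{T:main} is deduced in Section \ref{S:main}, which ends with an example.

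\section{The known algebraic implications}\label{S:known}

This section contains nothing new, and is included so that the proof of Theorem \ref{T:main} is complete. The constructions go back to \cite[Proposition 5]{BGKR05} for the first implication and to Bart and Tsekanovskii \cite{BT92,BT94} for the other two. For the first and third we use the formulas as they are recorded in \cite{tHR13}.

\begin{proposition}\label{P:known}
For Banach space operators $U$ on $\cX$ and $V$ on $\cY$,
\[
\textup{(EAOE)}\ \Longrightarrow\ \textup{(SC)}\ \Longrightarrow\ \textup{(EAE)}\ \Longrightarrow\ \textup{(MC)}.
\]
\end{proposition}

\begin{proof}[\bf Proof.]
(EAOE) $\Rightarrow$ (SC). Both relations are symmetric, so suppose that $V=E(U\oplus I_{\cX_0})F$ with $E$ and $F$ invertible. Let $J:\cX\to\cX\oplus\cX_0$ be the inclusion and $P:\cX\oplus\cX_0\to\cX$ the coordinate projection, and put
\[
\mat{cc}{A&B\\C&D}=\mat{cc}{I&PF\\EJ(I-U)&EF}.
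\]
Then $A$ and $D$ are invertible, and
\[
A-BD^{-1}C=I-PJ(I-U)=U,\qquad
D-CA^{-1}B=E\bigl(I-J(I-U)P\bigr)F=V.
\]

(SC) $\Rightarrow$ (EAE). Eliminating with the pivot $D$, or with the pivot $A$, gives
\begin{align*}
\mat{cc}{A&B\\C&D}
&=\mat{cc}{I&B\\0&D}\mat{cc}{U&0\\0&I}\mat{cc}{I&0\\D^{-1}C&I}\\
&=\mat{cc}{A&0\\C&I}\mat{cc}{I&0\\0&V}\mat{cc}{I&A^{-1}B\\0&I}.
\end{align*}
The outer factors are invertible. Hence $U\oplus I_\cY$ is equivalent to $I_\cX\oplus V$, and so to $V\oplus I_\cX$.

(EAE) $\Rightarrow$ (MC). Let $U\oplus I_{\cX_0}=E(V\oplus I_{\cY_0})F$, where $E=[E_{ij}]$ and $F=[F_{ij}]$ have inverses $E'=[E'_{ij}]$ and $F'=[F'_{ij}]$. The entries of the identity $(U\oplus I)F'=E(V\oplus I)$ are
\[
UF'_{11}=E_{11}V,\quad UF'_{12}=E_{12},\quad F'_{21}=E_{21}V,\quad F'_{22}=E_{22}.
\]
The last of these and $FF'=I$ also give $F_{11}F'_{12}=-F_{12}E_{22}$. Therefore the operators
\[
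\whatU=\mat{cc}{U&-E_{11}\\F_{11}&F_{12}E_{21}}\ands
\whatV=\mat{cc}{F'_{12}E'_{21}&F'_{11}\\-E'_{11}&V}
\]
on $\cX\oplus\cY$ satisfy
\[
\whatU\whatV=\mat{cc}{E_{12}E'_{21}+E_{11}E'_{11}&0\\
-F_{12}(E_{22}E'_{21}+E_{21}E'_{11})&F_{11}F'_{11}+F_{12}F'_{21}}=I.
\]
Exchanging $(U,E,F)$ with $(V,E',F')$ preserves the hypothesis, and it exchanges $\whatU$ with $\whatV$ once the order of the summands $\cX$ and $\cY$ is reversed. So $\whatV\whatU=I$ as well, and $\whatU$ is a coupling matrix.
\end{proof}

\section{Proof of Theorem \ref{T:onesided}}\label{S:onesided}

Throughout this section $\cX$ and $\cY$ are Hilbert spaces, direct sums are orthogonal, and $U$ on $\cX$ and $V$ on $\cY$ are matricially coupled as in \eqref{MC}. The first lemma is a standard Schur complement computation.

\begin{lemma}\label{L:invertible}
If $U_{21}$ is invertible, then $U$ and $V$ are equivalent.
\end{lemma}

\begin{proof}[\bf Proof.]
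Put $\Delta=U_{12}-UU_{21}^{-1}U_{22}$. Then
\[
\mat{cc}{I&-UU_{21}^{-1}\\0&I}\whatU=\mat{cc}{0&\Delta\\U_{21}&U_{22}}.
\]
This operator and its entry $U_{21}$ are invertible, so $\Delta$ is invertible. Multiplying on the right by $\whatU^{-1}$ and comparing $(1,2)$-entries gives $-UU_{21}^{-1}=\Delta V$, that is, $U=-\Delta VU_{21}$.
\end{proof}

The main step is to see that a much weaker hypothesis suffices.

\begin{lemma}\label{L:balanced}
If $\dim\ker U_{21}=\dim\ker U_{21}^*$, then $U$ and $V$ are equivalent.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $R=(U_{21}^*U_{21})^{1/2}$. The partial isometry in the polar decomposition of $U_{21}$ maps $\overline{\im R}=(\ker U_{21})^\perp$ unitarily onto $(\ker U_{21}^*)^\perp$. Completing it by a unitary map from $\ker U_{21}$ onto $\ker U_{21}^*$, we get a unitary $W:\cX\to\cY$ with $U_{21}=WR$.

Since $\whatU$ is bounded below and $R^2\leq\|R\|R$, there is a $c>0$ such that
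\[
c\|x\|^2\leq\bigl\|\whatU\sbm{x\\0}\bigr\|^2=\|Ux\|^2+\|Rx\|^2
\leq(1+\|R\|)\,\langle(U^*U+R)x,x\rangle
\]
for all $x\in\cX$. Hence the positive operator $U^*U+R$ is invertible. Now consider
\[
\mat{cc}{I&0\\WU^*&I}\whatU=\mat{cc}{U&*\\W(U^*U+R)&*},
\]
whose inverse is
\[
\whatU^{-1}\mat{cc}{I&0\\-WU^*&I}=\mat{cc}{*&*\\ {*}&V}.
\]
This is a coupling matrix for $U$ and $V$ with an invertible $(2,1)$-entry, so Lemma \ref{L:invertible} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:onesided}.]
For any Hilbert space $\cZ$, the operator $\whatU\oplus I_\cZ$ has inverse $\whatU^{-1}\oplus I_\cZ$. We may group the summand $\cZ$ either with $\cX$ or with $\cY$:
\[
\mat{cc|c}{U&0&U_{12}\\0&I_\cZ&0\\ \hline U_{21}&0&U_{22}},\qquad
\mat{c|cc}{U&U_{12}&0\\ \hline U_{21}&U_{22}&0\\0&0&I_\cZ}.
\]
The first is a coupling matrix for $U\oplus I_\cZ$ and $V$. Its lower left block has kernel $\ker U_{21}\oplus\cZ$, and the adjoint of that block has kernel $\ker U_{21}^*$. The second is a coupling matrix for $U$ and $V\oplus I_\cZ$, and the corresponding kernels are $\ker U_{21}$ and $\ker U_{21}^*\oplus\cZ$.

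One of the Hilbert spaces $\ker U_{21}$ and $\ker U_{21}^*$ embeds isometrically in the other. Let $\cZ$ be the orthogonal complement of its image there. Then one of the two coupling matrices satisfies the hypothesis of Lemma \ref{L:balanced}. Hence $U\oplus I_\cZ$ is equivalent to $V$, or $U$ is equivalent to $V\oplus I_\cZ$.
\end{proof}

\section{Proof of Theorem \ref{T:main} and the role of Hilbert space}\label{S:main}

\begin{proof}[\bf Proof of Theorem \ref{T:main}.]
Proposition \ref{P:known} and Theorem \ref{T:onesided} together give the cycle
\[
\mbox{(SC)}\ \Longrightarrow\ \mbox{(EAE)}\ \Longrightarrow\ \mbox{(MC)}\ \Longrightarrow\ \mbox{(EAOE)}\ \Longrightarrow\ \mbox{(SC)}.\qedhere
\]
\end{proof}

The extension spaces in (EAE) need not be Hilbert spaces for this argument, because the coupling matrix built in Proposition \ref{P:known} acts on $\cX\oplus\cY$.

We close with an instance of the counterexamples in \cite{tHMRR19}. It is not part of the proof, but it shows what goes wrong when the kernel and cokernel of $U_{21}$ cannot be compared.

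\begin{example}
Let $U$ and $V$ be the forward shifts on $\ell^p$ and $\ell^q$, where $1\leq p,q<\infty$. A coupling matrix for them is given by
\[
\whatU(x,y)=\bigl((y_1,x_1,x_2,\ldots),(y_2,y_3,\ldots)\bigr).
\]
Here $U_{21}=0$, with kernel $\ell^p$ and cokernel $\ell^q$. If $p=q=2$, we may take $W=I$ in Lemma \ref{L:balanced}, and the row operation replaces the zero corner by $U^*U=I$.

If $p<q$, then every operator from $\ell^q$ to $\ell^p$ is compact, by Pitt's theorem. In particular, neither space is isomorphic to a direct summand of the other, so no one-sided extension makes the kernel and cokernel isomorphic. The conclusion fails too. In a Schur coupling $B$ would be compact, so $U=A-BD^{-1}C$ would have Fredholm index $0$, whereas the forward shift has index $-1$.
\end{example}

\end{document}
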